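\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Numerical flatness and holonomy over compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any compact complex manifold, equipped with a Gauduchon metric. We prove that a strongly pseudo-effective reflexive sheaf of non-positive degree on $X$ is locally free, numerically flat, and filtered by sub-bundles with Hermitian flat quotients. The proof rests on a description of all semipositive singular metrics on $\mathcal O_E(1)$ for a polystable sheaf of degree zero. We show that the non-nef locus of $\mathcal O_E(1)$ is the projectivized null cone of the complexified restricted holonomy group of the Hermitian-Einstein connection. This also yields a nonvanishing theorem for symmetric powers on K\"ahler manifolds, which fails on general complex manifolds.
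\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold may contain no curves, so the positivity of a bundle over it has to be measured by curvature. Following Demailly, Peternell and Schneider \cite{DPS}, a line bundle is \emph{nef} if it has smooth metrics whose curvatures have arbitrarily small negative part. A vector bundle $E$ is nef if $\mathcal O_E(1)$ is nef on the bundle $PE$ of lines in $E^*$, and it is \emph{numerically flat} if $E$ and $E^*$ are nef. It is \emph{approximately Hermitian flat} if $\inf_H\sup_X|F_H|_H=0$, where $F_H$ is the Chern curvature of a Hermitian metric $H$.

Over a K\"ahler manifold, a numerically flat bundle has a filtration with Hermitian flat quotients \cite[Theorem 1.18]{DPS}, and \cite[Remark 1.21]{DPS} asks whether the K\"ahler condition is needed. Li, Nie and Zhang \cite[Theorem 1.3]{LNZ} obtained the filtration, with several equivalent conditions, on manifolds carrying a metric which is both Gauduchon and astheno-K\"ahler. Cao, Deng and Matsumura \cite[Theorem 1.3]{CDM} have recently obtained it for numerically flat vector bundles on all compact complex manifolds.

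Under assumptions on the base, nefness can be relaxed to a condition allowing singular metrics. This was done by Wu for reflexive sheaves on K\"ahler manifolds \cite{Wu1} (see \cite{Wu2} for Fujiki's class), by Chen \cite{Ch} for bundles in the setting of \cite{LNZ}, and in \cite[Theorem 1.1]{CDM} for sheaves on klt K\"ahler spaces. We treat singular metrics and reflexive sheaves on an arbitrary compact complex manifold. For polystable sheaves of degree zero which are not flat, we also determine exactly where nefness fails.

Throughout, $X$ is a compact connected complex manifold of dimension $n$ and $\omega$ is a Gauduchon metric, that is, $\partial\bar\partial\omega^{n-1}=0$. Every conformal class of Hermitian metrics contains one. For a reflexive sheaf $\cE\ne0$, let $X^\circ$ be the set where it is locally free, let $E=\cE|_{X^\circ}$, and let $\pi:E^*\to X^\circ$ be the total space of the dual bundle.

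\begin{definition}\label{def}
Let $\epsilon\ge0$. An \emph{$\epsilon$-weight} of $\cE$ is a quasi-plurisubharmonic function $\varphi\not\equiv-\infty$ on $E^*$ such that
\[
\varphi(t\xi)=\varphi(\xi)+\log|t|\quad(t\in\C),\qquad \ddb\varphi\ge-\epsilon\,\pi^*\omega .
\]
It is \emph{non-degenerate} if it is bounded on the unit sphere of $E_x^*$ for each $x$ in a set of positive measure.
\begin{enumerate}
\item $\cE$ is \emph{pseudo-effective} if it has an $\epsilon$-weight for every $\epsilon>0$.
\item $\cE$ is \emph{strongly pseudo-effective} if it has a non-degenerate $\epsilon$-weight for every $\epsilon>0$.
\item A point $[\xi]\in PE$ lies outside the \emph{non-nef locus} if, for every $\epsilon>0$, some $\epsilon$-weight is bounded near $\xi$.
\end{enumerate}
\end{definition}

An $\epsilon$-weight is the same as a singular metric on $\mathcal O_E(1)$ with curvature at least $-2\epsilon\omega$. For a vector bundle, (1) and (3) are the usual notions for $\mathcal O_E(1)$; see Section \ref{sec:weights}. Condition (2) follows from nefness, and also from pseudo-effectivity in the sense of \cite{CDM}. It holds as soon as the non-nef locus misses one fibre of $PE$.

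\begin{theorem}\label{thmA}
Let $(X,\omega)$ be a compact Gauduchon manifold and $\cE$ a reflexive sheaf on $X$. The following conditions are equivalent:
\begin{enumerate}
\item $\cE$ is locally free and numerically flat;
\item $\cE$ is strongly pseudo-effective and $\deg_\omega\cE\le0$;
\item $\cE$ is locally free and approximately Hermitian flat;
\item $\cE$ is locally free and has a filtration $0=E_0\subset E_1\subset\dots\subset E_l=\cE$ by sub-bundles with Hermitian flat quotients.
\end{enumerate}
\end{theorem}

\begin{remark}
The new implication is $(2)\Rightarrow(4)$. It contains \cite[Theorem 1.3]{CDM}, which is $(1)\Rightarrow(4)$ and which we do not use. The theorem of \cite{LNZ} has one more condition, namely semistability with vanishing first and second Chern numbers. This condition cannot be kept on a general manifold, even if all Bott-Chern classes of the bundle are required to vanish (Example \ref{ex}).
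\end{remark}

The main step is our second theorem, which assumes no positivity. Let $\cE$ be a polystable reflexive sheaf of degree zero, and let $H$ be the Hermitian-Einstein metric on $E$ described in Section \ref{sec:HE}. For a vector bundle, $H$ may be any Hermitian-Einstein metric. Fix $x_0\in X^\circ$ and put $V=E^*_{x_0}$. Let $\Hol\subset U(V)$ be the holonomy group of the Chern connection and $\mathfrak h$ its Lie algebra. Let $G\subset GL(V)$ be the connected Lie subgroup with Lie algebra $\mathfrak g=\mathfrak h\oplus\sqrt{-1}\,\mathfrak h$; it need not be closed. Set
\[
\kappa(v)=\inf_{g\in G}\log|gv|,\qquad N=\{v\in V:\kappa(v)=-\infty\}.
\]
We call $N$ the \emph{null cone}. Since $\Hol$ normalizes $G$, parallel transport extends $\kappa$ to a function on $E^*$, and $N$ to a subset $\mathcal N\subset E^*$.

\begin{theorem}\label{thmB}
Let $\cE$ be a polystable reflexive sheaf of degree zero on a compact Gauduchon manifold. Then $N$ is an algebraic cone, $\mathcal N$ is analytic, and the following hold.
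\begin{enumerate}
\item Restriction to $V$ is a bijection from the $0$-weights of $\cE$ onto the plurisubharmonic functions $\psi\not\equiv-\infty$ on $V$ which are invariant under $\Hol$ and $G$ and satisfy $\psi(tv)=\psi(v)+\log|t|$.
\item If $N\ne V$, there is a $0$-weight $\Psi=\kappa+O(1)$ with $e^\Psi$ continuous, and every $0$-weight is at most $\Psi$ plus a constant.
\item There is $\epsilon_0>0$ such that every $\epsilon_0$-weight is identically $-\infty$ on $\mathcal N$.
\end{enumerate}
In particular, the non-nef locus is the projectivization of $\mathcal N$, and $\cE$ is pseudo-effective if and only if $N\neq V$. Moreover, $N=\{0\}$ if and only if $H$ is flat, and then $\cE$ is a Hermitian flat vector bundle on $X$.
\end{theorem}

For polystable sheaves on manifolds, the flatness theorems quoted above concern the extreme case $N=\{0\}$. To our knowledge, Theorem \ref{thmB} is new even for vector bundles on projective manifolds. The closest earlier result is that of H\"oring and Peternell \cite{HP}, who proved the following criterion in the projective case when all $S^{[m]}\cE=(S^m\cE)^{**}$ are stable; see also \cite{CCP}.

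\begin{corollary}\label{cor1}
Let $\cE$ be a stable pseudo-effective reflexive sheaf of degree zero on a compact Gauduchon manifold. If $S^{[m]}\cE$ is indecomposable for infinitely many $m$, then $\cE$ is a Hermitian flat vector bundle.
\end{corollary}

\begin{corollary}\label{cor2}
Let $E$ be a polystable vector bundle of degree zero on a compact K\"ahler manifold $(X,\omega)$. Then $\mathcal O_E(1)$ is pseudo-effective if and only if $S^mE$ has a nonzero Hermitian flat direct summand for some $m\ge1$. If $\pi_1(X)$ is finite, this holds if and only if $H^0(X,S^mE)\ne0$ for some $m\geq1$.
\end{corollary}

The first assertion of Corollary \ref{cor2} fails for general Gauduchon manifolds, again by Example \ref{ex}.

Let us outline the proofs. The argument of \cite{LNZ} passes through the second Chern number, and that of \cite{CDM} builds a destabilizing subsheaf from multiplier ideals. We work instead with the horizontal Laplacian on the total space $E^*$. By the Hermitian-Einstein equation it is non-negative on plurisubharmonic functions. The Gauduchon condition then forces a $0$-weight to be parallel, with vanishing horizontal Levi form. The horizontal Levi form of a parallel function is its derivative along the curvature, so the Ambrose-Singer theorem gives invariance under $G$. Running this argument on $\mathcal N$, for a limit of $\epsilon$-weights, gives part (3). Theorem \ref{thmA} follows by induction on the rank, using a theorem of Berndtsson \cite{Ber}.

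The invariance statement is a nonlinear analogue of the holonomy principle of Campana, Demailly and Peternell \cite[Section 3]{CDP} for pseudo-effective subsheaves of rank one. The function $\kappa$ comes from the work of Kempf and Ness \cite{KN}. Algebraic holonomy groups of stable bundles were introduced in \cite{BK}, and Langer \cite{La} uses their closed orbits to test nefness on projective surfaces. In the induction, the use of Lelong numbers and the extension across codimension three follow the pattern of \cite[Proposition 1.16]{DPS} and \cite{Wu1}.

Section 2 collects the tools. Theorem \ref{thmB} and its corollaries are proved in Section 3, and Theorem \ref{thmA} in Section 4.

\section{Preliminary}

We abbreviate plurisubharmonic to psh. An open subset of $X$ is \emph{big} if its complement is analytic of codimension at least two. Reflexive sheaves which are isomorphic on a big open set are isomorphic. The degree is $\deg_\omega\cE=\int_Xc_1(\det\cE,h)\wedge\omega^{n-1}/(n-1)!$, for any smooth metric $h$, and stability refers to the slope $\mu_\omega=\deg_\omega/\operatorname{rank}$. The letters $A,A'$ denote constants.

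\subsection{Basic properties of weights}\label{sec:weights}
Let $\gamma$ be a smooth real $(1,1)$-form on a connected complex manifold. We use the following standard properties of quasi-psh functions $\varphi$ with $\ddb\varphi\ge-\gamma$.
\begin{enumerate}
\item[(P1)] They extend uniquely, with the same inequality, across analytic sets of codimension at least two.
\item[(P2)] A sequence of them which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$.
\item[(P3)] At every point, $\varphi(p)=\operatorname{ess\,lim\,sup}_{p'\to p}\varphi(p')$.
\end{enumerate}
We speak of $\epsilon$-weights \emph{on} any holomorphic vector bundle over a big open set, with the meaning of Definition \ref{def}. By (P1), a weight of $\cE$ need only be given over a big open subset of $X^\circ$. A maximum of finitely many $\epsilon$-weights is an $\epsilon$-weight. By compactness, $\cE$ is therefore strongly pseudo-effective if its non-nef locus misses a fibre.

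Let $E$ be a vector bundle on $X$, and let $\Xi$ be the curvature form of $\mathcal O_E(1)$ induced by a smooth metric on $E$. For large $A$, the form $\omega_{PE}=\Xi+A\omega$ is positive on $PE$. If a metric on $\mathcal O_E(1)$ has curvature $T\ge-\epsilon\omega_{PE}$, then a weighted geometric mean of the two metrics has curvature $(T+\epsilon\Xi)/(1+\epsilon)\ge-\epsilon A\omega$. So it makes no difference whether the loss of positivity is measured by $\omega$ or by $\omega_{PE}$. In particular, $E$ is nef if and only if for every $\epsilon>0$ it has an $\epsilon$-weight which is smooth off the zero section. By Demailly's regularization theorem \cite{De}, our non-nef locus is that of \cite{Bou}.

\subsection{Subharmonic functions}
Put $\Delta=\sqrt{-1}\Lambda_\omega\partial\bar\partial=g^{j\bar k}\partial_j\partial_{\bar k}$. The Gauduchon condition says that $\int_X\Delta w\,\omega^n=0$ for every $w$.

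Let $a\in\mathbb R$, and let $u\not\equiv-\infty$ be upper semicontinuous on a connected open set. We write $\Delta u\ge-a$ if $\Delta\phi(x)\ge-a$ whenever a $C^2$ function $\phi$ touches $u$ from above at $x$. Such functions are locally integrable, and they correspond bijectively to the distributions satisfying the same inequality (see \cite{HL}).

\begin{lemma}\label{removal}
Let $X\setminus Z$ be a big open set.
\begin{enumerate}
\item If $w\in L^2(X)$, $b\in C^\infty(X)$, and $\Delta w\ge b$ as distributions on $X\setminus Z$, then the same holds on $X$.
\item If $\Delta u\ge-a$ on $X\setminus Z$ and $\max(u,0)\in L^2(X)$, then $u$ is bounded above, $a\ge0$, and $\|u-\sup u\|_{L^1}\le A_0a$, where $A_0$ depends only on $(X,\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\delta$-neighbourhood $T_\delta$ of $Z$ has volume $O(\delta^4)$. Take cut-off functions $0\le\chi_\delta\le1$ which vanish near $Z$, equal $1$ outside $T_\delta$, and satisfy $|\nabla^k\chi_\delta|=O(\delta^{-k})$ for $k=1,2$. Let $\phi\ge0$ be smooth and let $\Delta^*$ be the formal adjoint. Then $\Delta^*(\chi_\delta\phi)-\Delta^*\phi$ vanishes outside $T_\delta$ and has bounded $L^2$ norm. Its pairing with $w$ is $O(\|w\|_{L^2(T_\delta)})$, which tends to $0$.

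(2) Put $a^+=\max(a,0)$. By (1), each $\max(u,-k)$ extends to $X$ with Laplacian at least $-a^+$. Letting $k\to\infty$, the same holds for $u$, which is thus bounded above. If $a\le0$, then $u$ is constant by the maximum principle, and so $a=0$. If $a>0$, apply to $(u-\sup u)/a$ the standard fact that $\{w:\Delta w\ge-1,\ \sup_Xw=0\}$ is bounded in $L^1(X)$.
\end{proof}

\subsection{Hermitian-Einstein metrics and holonomy}\label{sec:HE}
For vector bundles the next statement is the theorem of Li and Yau \cite{LY}. For sheaves on manifolds, existence is due to Chen and Zhang (see the introduction of \cite{Pan}), and the estimates are due to Pan.

\begin{lemma}[{\cite[Theorem C]{Pan}}]\label{HE}
Let $\cE$ be a stable reflexive sheaf on $(X,\omega)$. There are a modification $\nu:\widehat X\to X$, biholomorphic over $X^\circ$, with $\widehat X$ smooth and $\nu^*\cE/{\rm torsion}$ locally free, a smooth metric $H_0$ on this bundle, a smooth metric $H$ on $E$, a real constant $\lambda$, and a quasi-psh function $\phi_0\le-1$ on $X$, such that on $X^\circ$
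\[
\sqrt{-1}\Lambda_\omega F_H=\lambda\Id,\qquad H\le AH_0,\qquad |\log\det(H_0^{-1}H)|\le-A\phi_0 .
\]
\end{lemma}

The first estimate shows that
\begin{equation}\label{bounded}
|s|_H\ \text{ is locally bounded on $X$ for every local section $s$ of }\cE .
\end{equation}
Let $h$ be a smooth metric on $\det\cE$. The function $\log(\det H_0/h)$ has at most logarithmic poles on $\widehat X$, so the second estimate gives $w=\log(\det H/h)\in L^2(X)$. By Lemma \ref{removal}(1), the equation $\Delta w=\sqrt{-1}\Lambda_\omega F_h-\lambda\operatorname{rank}\cE$ holds on all of $X$. Integration gives
\begin{equation}\label{lambda}
\lambda=2\pi\mu_\omega(\cE)/\Vol(X,\omega).
\end{equation}
A polystable sheaf is given the direct sum of these metrics. We use only the Hermitian-Einstein equation, \eqref{bounded} and \eqref{lambda}. The notation $V,\Hol,\mathfrak h,\mathfrak g,G$ of the introduction makes sense for any slope. We write $K$ for the closure of $\Hol$ in $U(V)$; it normalizes $G$. From now on $D$ and $F$ are the Chern connection and curvature of $E^*$, so that $\sqrt{-1}\Lambda_\omega F=-\lambda\Id$.

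\begin{lemma}\label{frames}
Every point of $X^\circ$ has a neighbourhood $B$, with a smooth family of parallel transport maps $P_z:V\to E_z^*$ and a smooth map $\gamma:B\to G$, such that $(z,v)\mapsto P_z\gamma(z)v$ is a holomorphic trivialization. The connection form is $\mathfrak h$-valued in the trivialization $P$. In the trivialization $P\gamma$ it is a $\mathfrak g$-valued $(1,0)$-form $\theta=\sum\theta_jdz^j$.
\end{lemma}

\begin{proof}
Let $P$ be a local section of the holonomy bundle. By the holonomy reduction theorem, the corresponding connection form $\alpha$ is $\mathfrak h$-valued. Its $(0,1)$-part is $\mathfrak g$-valued, and is integrable because $F^{0,2}=0$. The Koszul-Malgrange theorem \cite{KM} for the complex Lie group $G$ gives, on a smaller neighbourhood, a $G$-valued solution of $\bar\partial\gamma+\alpha^{0,1}\gamma=0$. Then $\theta=\gamma^{-1}d\gamma+\gamma^{-1}\alpha\gamma$.
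\end{proof}

We call $P\gamma$ an \emph{adapted trivialization}. Let $C\subset V$ be a closed algebraic cone invariant under $\Hol$. Its stabilizer is a complex algebraic group, so it contains $K$ and $G$. The parallel transports of $C$ form a set $\mathcal C\subset E^*$. In an adapted trivialization $\mathcal C=B\times C$, so $\mathcal C$ is analytic.

\subsection{The null cone}
The following lemma is classical when $G$ is a reductive algebraic group (cf.\ \cite{KN}). Here the centre of $G$ need not be algebraic.

\begin{lemma}\label{null}
The set $N$ is an algebraic cone, and $N=\{0\}$ if and only if $\mathfrak h=0$. If $N\ne V$, there is a psh function $\Psi$ on $V$, invariant under $K$ and $G$, such that $e^\Psi$ is continuous, $\Psi(tv)=\Psi(v)+\log|t|$, and $\kappa-A\le\Psi\le\kappa+A$.
\end{lemma}

\begin{proof}
If $\mathfrak h=0$, then $N=\{0\}$. Otherwise $\mathfrak g$ contains a nonzero Hermitian operator, and an eigenvector with nonzero eigenvalue lies in $N$.

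Since $\mathfrak h\subset\mathfrak u(V)$, we have $\mathfrak h=[\mathfrak h,\mathfrak h]\oplus\mathfrak z$ with $\mathfrak z$ central. Hence $G=G'\exp(\mathfrak z)\exp(\sqrt{-1}\,\mathfrak z)$, where $G'$ is a semisimple algebraic group. Choose homogeneous generators $p_1,\dots,p_k$ of $\C[V]^{G'}$, of degrees $d_i>0$, which are eigenvectors for $\mathfrak z$. There are real linear forms $\ell_i$ on $\sqrt{-1}\,\mathfrak z$ with $p_i(e^av)=e^{d_i\ell_i(a)}p_i(v)$. Put $y_i=d_i^{-1}\log|p_i|$. A maximum over the empty set will mean $-\infty$. We claim that
\begin{equation}\label{KNeq}
\inf_{g\in G'}\log|gv|=\max_iy_i(v)+O(1).
\end{equation}
One inequality follows from $y_i(v)=y_i(gv)\le\log|gv|+A$. For the other, consider the compact set $\Sigma$ of unit vectors $w$ with $|gw|\ge1$ for all $g\in G'$. Invariant polynomials separate disjoint closed invariant subvarieties, so the $p_i$ have no common zero on $\Sigma$. Thus $\max_iy_i\ge-A$ on $\Sigma$. If the left side of \eqref{KNeq} is finite, let $w$ have least norm in $\overline{G'v}$. Then $w/|w|\in\Sigma$, so $\max_iy_i(v)=\max_iy_i(w)\ge\log|w|-A$. This proves the claim.

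As $\exp\mathfrak z$ is unitary, \eqref{KNeq} gives $\kappa=\psi+O(1)$ for the $G$-invariant function
\[
\psi(v)=\inf_{a\in\sqrt{-1}\mathfrak z}\ \max_i\big(y_i(v)+\ell_i(a)\big).
\]
Let $\Pi$ be the polytope $\{c\in\mathbb R_{\ge0}^k:\sum c_i=1,\ \sum c_i\ell_i=0\}$. Linear programming duality, applied to the indices with $y_i(v)>-\infty$, gives
\[
\psi(v)=\max_{c\text{ a vertex of }\Pi}\ \sum_{c_i>0}c_iy_i(v).
\]
So $N=\{\psi=-\infty\}$ is algebraic. If $N\ne V$, then $\psi$ is psh and $e^\psi$ is continuous and homogeneous of degree one. Since $K$ is compact, normalizes $G$ and preserves $\kappa$, we may take $\Psi(v)=\max_{g\in K}\psi(gv)$.
\end{proof}

\subsection{Integration along a flat sub-bundle}

\begin{lemma}[{\cite[Theorem 1.1]{Ber}}]\label{Bergman}
Let $\phi$ be psh on a pseudoconvex domain $\Omega\subset\C^k_t\times\C^q_w$. Let $\mathcal K_t$ be the Bergman kernel of the holomorphic functions on the slice $\Omega_t$ which are square integrable against $e^{-\phi(t,\cdot)}$. Then $\log\mathcal K_t(w,w)$ is psh on $\Omega$ or identically $-\infty$.
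\end{lemma}

\begin{lemma}\label{push}
Let $0\to W''\to W\stackrel{p}{\to}W'\to0$ be an exact sequence of nonzero holomorphic vector bundles over a big open set, with $W''$ Hermitian flat of rank $q$. If $\varphi$ is a non-degenerate $\epsilon$-weight on $W$, then
\[
\varphi'(\eta)=-\frac12\log\int_{p^{-1}(\eta)}e^{-2(q+1)\varphi}
\]
is a non-degenerate $2(q+1)\epsilon$-weight on $W'$. The integral is taken for the Lebesgue measure given by the flat metric.
\end{lemma}

\begin{proof}
Replacing $\eta$ by $t\eta$ multiplies the integral by $|t|^{2q-2(q+1)}=|t|^{-2}$, which gives the homogeneity. On a fibre where $\varphi=\log|\cdot|+O(1)$, the integral is comparable to $\int_{\C^q}(|\eta|^2+|w|^2)^{-q-1}$, hence to $|\eta|^{-2}$. So $\varphi'$ is bounded on the unit sphere of that fibre. In particular $\varphi'\not\equiv-\infty$.

On a small ball $B$, choose a smooth function $\rho$ with $\omega\le\ddb\rho\le2\omega$. A holomorphic splitting and a flat unitary frame of $W''$ give coordinates $(z,\eta,w)\in B\times\C^s\times\C^q$ on $W$. The function $\phi=2(q+1)(\varphi+\epsilon\rho)$ is psh. For fixed $(z,\eta)$ we have $\varphi\le\log(1+|w|)+A$. An entire function $f$ with $\int|f|^2(1+|w|)^{-2q-2}<\infty$ is constant, as one sees by expanding it into homogeneous polynomials. So the Bergman kernel of the slice is $(\int e^{-\phi})^{-1}$, which means $0$ if the integral diverges. By Lemma \ref{Bergman}, $\varphi'+(q+1)\epsilon\rho$ is psh or identically $-\infty$ over $B$. The second case is excluded because the base is connected and $\varphi'\not\equiv-\infty$.
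\end{proof}

\section{Proof of Theorem \ref{thmB}}

Let $\cE$ be a polystable reflexive sheaf. Let $C\neq\{0\}$ be a closed $\Hol$-invariant algebraic cone in $V$, and let $\mathcal C\subset E^*$ be its parallel transport. We begin by comparing weights with the Hermitian-Einstein metric.

\begin{lemma}\label{sup}
Let $\varphi$ be an $\epsilon$-weight which is not identically $-\infty$ on $\mathcal C$, and put
\[
u(x)=\max\{\varphi(\xi):\xi\in\mathcal C_x,\ |\xi|=1\}.
\]
Then $u$ is bounded above, $\lambda\ge-2n\epsilon$, and $\|u-\sup u\|_{L^1}\le A_0(n\epsilon+\lambda/2)$.
\end{lemma}

\begin{proof}
The function $u$ is upper semicontinuous on $X^\circ$. Suppose that $\phi\in C^2$ touches it from above at $x$, and let $\xi\in\mathcal C_x$ be a unit vector with $\varphi(\xi)=u(x)$. Take coordinates centred at $x$ and an adapted trivialization, and put
\[
s(z)=\exp\Big(-\sum z^j\theta_j(0)\Big)\xi .
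\]
This is a holomorphic section with values in $\mathcal C$, and $Ds(x)=0$. Hence
\[
\Delta\log|s|(x)=-\tfrac12\langle\sqrt{-1}\Lambda_\omega F\xi,\xi\rangle=\lambda/2 .
\]
The function $\phi+\log|s|$ touches $\varphi\circ s$ from above at $x$, and $\ddb(\varphi\circ s)\ge-\epsilon\omega$. So $\Delta\phi(x)+\lambda/2\ge-n\epsilon$. Thus $\Delta u\ge-(n\epsilon+\lambda/2)$ on $X^\circ$.

Next we bound $u$ near a point of $Z=X\setminus X^\circ$. Let $d$ be the distance to $Z$ and $r$ the rank of $\cE$. Choose local generators $t_1,\dots,t_k$ of $\cE^*$ and $s_1,\dots,s_l$ of $\cE$. By (P1), the function $(x,c)\mapsto\varphi(\sum c_it_i(x))$ extends across $Z\times\C^k$. It is therefore at most $\log|c|+A$ over a smaller neighbourhood.

The holomorphic matrix $(t_i(s_j))$ has rank $r$ off $Z$. By the {\L}ojasiewicz inequality for its $r\times r$ minors, its least nonzero singular value is at least a constant times $d^{\,b}$, for some $b\geq0$. So each $\xi\in E_x^*$ can be written as $\sum c_it_i(x)$ with
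\[
|c|\le A\,d(x)^{-b}\max_j|\xi(s_j)|\le A'd(x)^{-b}|\xi|,
\]
where the last step uses \eqref{bounded}. Hence $u\le-b\log d+A$, and $\max(u,0)\in L^2(X)$. Now apply Lemma \ref{removal}(2).
\end{proof}

For the rest of this section $\deg_\omega\cE=0$, so $\lambda=0$. Let $M$ be the set of smooth points of $C\setminus\{0\}$, and let $\mathcal M\subset\mathcal C$ be its parallel transport. Both are complex manifolds with finitely many components, possibly of different dimensions. The groups $K$ and $G$ act on $M$.

\begin{proposition}\label{Liouville}
Let $f$ be a psh function on $\mathcal M$ with $0\le f(\xi)\le A|\xi|$. Then $f$ is invariant under parallel transport, and $f|_M$ is $G$-invariant.
\end{proposition}

\begin{proof}
\emph{Step 1: the horizontal Levi form.} Work in an adapted trivialization $B\times M$. For a smooth map $a:B\to\mathfrak g$, let $\zeta_a=\sum_b(a(z)v)^b\,\partial/\partial v^b$. This $(1,0)$-vector field is tangent to $\mathcal M$. The horizontal lift of $\partial/\partial z^j$ is $Y_j=\partial/\partial z^j-\zeta_{\theta_j}$. Write $F=\sum F_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $F_{j\bar k}=-\partial_{\bar k}\theta_j$. The $(1,0)$-part of $[\bar Y_k,Y_j]$ is $\zeta_{F_{j\bar k}}$. Therefore
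\begin{equation}\label{Levi}
\partial\bar\partial w(Y_j,\bar Y_k)=\bar Y_kY_jw-\zeta_{F_{j\bar k}}w
\end{equation}
for smooth functions $w$ on $B\times M$, and hence for distributions. Put $L=g^{j\bar k}\bar Y_kY_j$. Since $g^{j\bar k}F_{j\bar k}=0$, we get
\begin{equation}\label{trace}
Lw=g^{j\bar k}\,\partial\bar\partial w(Y_j,\bar Y_k).
\end{equation}
The function $f$ is psh, non-negative and locally bounded. So $f\in W^{1,2}_{\rm loc}$, and regularization gives $\ddb(f^2)\ge2\sqrt{-1}\,\partial f\wedge\bar\partial f$. By \eqref{trace},
\begin{equation}\label{ineq}
Lf\ge0,\qquad L(f^2)\ge2g^{j\bar k}\,Y_jf\,\overline{Y_kf}\ge0 .
\end{equation}

\emph{Step 2: integration over the fibres.} Let $\chi\ge0$ be a smooth $K$-invariant function with compact support on $M$. Multiply the Riemannian measure of $M\subset V$ by $\chi$, and carry the resulting measure to every fibre of $\mathcal M$ by parallel transport. Let $I$ denote integration over the fibres. It sends distributions on $\mathcal M$ to distributions on $X^\circ$.

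In the trivialization $P$ of Lemma \ref{frames}, the fibre measure does not depend on $z$. There $Y_j-\partial/\partial z^j$ is a combination of the real vector fields generated by $\mathfrak h$, with complex coefficients depending only on $z$. These vector fields preserve the measure. Hence $I(Y_jw)=\partial_jI(w)$ and $I(\bar Y_kw)=\partial_{\bar k}I(w)$, so
\[
\Delta I(w)=I(Lw).
\]
Take $w=f$ or $w=f^2$. Then $I(w)$ is bounded on $X^\circ$, and $\Delta I(w)\ge0$ by \eqref{ineq}. By Lemma \ref{removal}(2), $I(w)$ is constant almost everywhere. So the positive measure $Lw$ vanishes where $\chi>0$. As $\chi$ is arbitrary, $Lf=L(f^2)=0$.

Now \eqref{ineq} gives $Y_jf=0$. By \eqref{trace}, the positive semidefinite matrix of measures $\big(\partial\bar\partial f(Y_j,\bar Y_k)\big)$ has zero trace, so it vanishes. Together with \eqref{Levi}, this yields
\begin{equation}\label{killed}
Y_jf=0,\qquad \zeta_{F_{j\bar k}}f=0\qquad\text{for all }j,k.
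\end{equation}

\emph{Step 3: pointwise invariance.} If a smooth real vector field, possibly depending on time, annihilates $f$, then its flow preserves $f$ almost everywhere. By (P3) it preserves $f$ everywhere. Since $f$ is real, this applies to the real parts of all complex combinations of the fields in \eqref{killed}.

The first equation therefore shows that $f$ is invariant under parallel transport. The second shows that $f|_{\mathcal M_x}$ is invariant under $\exp(tF_{j\bar k}(x))$ for every $x$ and every $t\in\C$. So $f|_M$ is invariant under $\exp(tP^{-1}F_{j\bar k}(x)P)$ for every parallel transport map $P:V\to E_x^*$. By the Ambrose-Singer theorem, the operators $P^{-1}F_{j\bar k}(x)P$ span $\mathfrak g$ over $\C$. These one-parameter groups thus generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{null}, $N$ is an algebraic cone. It is $\Hol$-invariant, so $\mathcal N$ is analytic.

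(1) Let $\varphi$ be a $0$-weight. Lemma \ref{sup} with $C=V$ gives $\varphi\le\log|\xi|+A$. Apply Proposition \ref{Liouville} to $e^\varphi$. It shows that $\varphi$ is determined by $\varphi|_V$, and that $\varphi|_V$ is invariant under $\Hol$ and $G$. Conversely, extend a function $\psi$ as in the statement to $E^*$ by parallel transport. In an adapted trivialization the extension is $(z,v)\mapsto\psi(\gamma(z)v)=\psi(v)$, which is psh.

(2) By (1), the function $\Psi$ of Lemma \ref{null} extends to a $0$-weight. Any $0$-weight satisfies $\varphi(v)=\varphi(gv)\le\log|gv|+A$ for $v\in V$ and $g\in G$. Hence $\varphi\le\kappa+A\le\Psi+A'$ on $V$, and so on $E^*$.

(3) We may assume $N\ne\{0\}$, and we take $C=N$. Suppose there are $\epsilon_k$-weights $\varphi_k$, with $\epsilon_k\to0$, which are not identically $-\infty$ on $\mathcal N$. Let $u_k$ be the functions of Lemma \ref{sup}. Adding constants to $\varphi_k$, we arrange that $\sup u_k=0$. Then
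\begin{equation}\label{normal}
\varphi_k\le\log|\xi|\ \text{ on }\mathcal N,\qquad\|u_k\|_{L^1}\to0 .
\end{equation}

Suppose that a subsequence of $\varphi_k$ converges in $L^1_{\rm loc}$ on some component of $\mathcal M$. The limit is a psh function $\varphi\le\log|\xi|$. Let $f=e^\varphi$ on this component and $f=0$ on the others. By Proposition \ref{Liouville}, $f(v)=f(gv)\le|gv|$ for $v\in M$ and $g\in G$. Since $M\subset N$, it follows that $f=0$ on $M$, and then on $\mathcal M$ by parallel transport. This contradicts $\varphi\in L^1_{\rm loc}$. By (P2), $\varphi_k\to-\infty$ locally uniformly on $\mathcal M$.

Write $\mathcal N|_B=B\times N$ in an adapted trivialization over a ball, and let $\widetilde N\to N$ be a resolution of singularities. The pull-backs of the $\varphi_k$ to $B\times\widetilde N$ are locally uniformly bounded above. Every component of $B\times\widetilde N$ meets the preimage of $\mathcal M$. By (P2) again, the pull-backs tend to $-\infty$ locally uniformly. The preimage in $\widetilde N$ of the unit sphere is compact, so $u_k\to-\infty$ locally uniformly on $B$. This contradicts \eqref{normal} and proves (3).

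The assertions on the non-nef locus and on pseudo-effectivity follow from (2) and (3). By Lemma \ref{null}, $N=\{0\}$ if and only if $\mathfrak h=0$, that is, $H$ is flat. In that case $E$ comes from a unitary representation of $\pi_1(X^\circ)=\pi_1(X)$. It extends to a Hermitian flat bundle on $X$, which is isomorphic to $\cE$ by reflexivity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thmB}, $N\ne V$. Suppose $N\ne\{0\}$. For all large $m$, the forms of degree $m$ vanishing on $N$ make up a nonzero proper $\Hol$-invariant subspace of $S^mV^*=S^mE_{x_0}$. The orthogonal projection onto it defines a parallel, hence holomorphic, idempotent endomorphism of $S^mE$. This extends to $S^{[m]}\cE$ and decomposes it, contrary to the hypothesis. So $N=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
A nonzero morphism $\iota:U\to S^mE$ from a Hermitian flat bundle gives the $0$-weight $\frac1m\log|\iota^*(\xi^m)|$. This proves both ``if'' statements.

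For the converse we first show that the restricted holonomy group $\Hol^0$ is compact. It is unchanged on a finite \'etale cover, so for this purpose we may assume that $K$ is connected. Write its Lie algebra as $\mathfrak k=[\mathfrak k,\mathfrak k]\oplus\mathfrak c$, with $\mathfrak c$ the centre. The ideal $\mathfrak h$ is the direct sum of $\mathfrak h\cap\mathfrak c$ and a semisimple ideal, and the latter generates a compact group.

Extend $\ell\in\mathfrak c^*$ by zero on $[\mathfrak k,\mathfrak k]$. The Chern-Weil form $\ell(F)$ is a closed primitive $(1,1)$-form, so it is harmonic because $\omega$ is K\"ahler. By the Ambrose-Singer theorem, the annihilator of $\mathfrak h\cap\mathfrak c$ is then the kernel of $\ell\mapsto[\ell(F)]\in H^2(X,\mathbb R)$. The forms $\ell$ for which $2\pi\sqrt{-1}\,\ell$ is the differential of a character of $K$ make up a lattice in $\mathfrak c^*$, and they are sent to integral classes. So the kernel is rational, and $\mathfrak h\cap\mathfrak c$ generates a compact torus. Thus $\Hol^0$ is compact.

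It follows that $G$ is a reductive algebraic group, and that $N$ is the common zero set of its homogeneous invariants of positive degree. If $\mathcal O_E(1)$ is pseudo-effective, then $N\ne V$, so $(S^mV^*)^G\ne0$ for some $m\ge1$. This subspace is $\Hol$-invariant and defines a parallel direct summand of $S^mE$ with zero curvature. If $\pi_1(X)$ is finite, so is $\Hol/\Hol^0$. The product of the translates of a nonzero invariant under this finite group defines a nonzero parallel section of a symmetric power.
\end{proof}

\begin{example}\label{ex}
Let $T$ be an elliptic curve and $o\in T$, and let $\omega_0$ be the product flat metric on $T\times T$. The line bundle $R=\mathcal O(o)\boxtimes\mathcal O(-o)$ has a metric with constant curvature $\Theta\ne0$ and $\Lambda_{\omega_0}\Theta=0$. Let $X$ be the quotient of the complement of the zero section of $R$ by $w\mapsto2w$. The form $\beta=\partial\log|w|^2$ descends to $X$ and satisfies $\partial\beta=0$ and $\bar\partial\beta=\Theta$. Let $\omega$ be a Gauduchon metric conformal to $\omega_0+\sqrt{-1}\,\beta\wedge\bar\beta$. Then $\Lambda_\omega\Theta=0$.

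For $s\in\mathbb R$, let $L_s$ be the quotient of the trivial line bundle by $(w,c)\mapsto(2w,2^sc)$, with the metric $|c|^2|w|^{-2s}$. Its curvature is $-s\Theta$, so it is Hermitian-Einstein of degree zero. For $t>0$, the polystable bundle $E_t=L_1\oplus L_{-t}$ has
\[
G=\{\operatorname{diag}(e^z,e^{-tz}):z\in\C\},\qquad N=\{v_1v_2=0\}.
\]
By Theorem \ref{thmB}, $E_t$ is pseudo-effective but not nef.

For $t=1$, the first Chern form vanishes and the second is a multiple of $\Theta^2=-\partial\bar\partial(\beta\wedge\bar\beta)$. So $E_1$ is polystable with vanishing Bott-Chern classes, but it is not numerically flat.

For irrational $t$ and $m\ge1$, the bundle $S^mE_t$ is a sum of bundles $L_s$ with $s\ne0$. A morphism from a Hermitian flat bundle to such an $L_s$ is parallel by the Bochner formula, and so it vanishes because $s\Theta\ne0$. Thus no $S^mE_t$ has a nonzero Hermitian flat summand.
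\end{example}

\section{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
$(4)\Rightarrow(3)$. Identify $\cE$ smoothly with $\bigoplus E_i/E_{i-1}$, and let $H_0$ be the sum of the flat metrics. Then $\bar\partial_E=\bar\partial_0+\beta$, with $\beta$ strictly triangular. Let $g_t$ act by $t^{-i}$ on the $i$-th summand. Then $g_t\beta g_t^{-1}=O(t)$ in $C^1$ as $t\to0$. So the curvature of $g_t^*H_0$ is $O(t)$ in its own norm.

\medskip
$(3)\Rightarrow(1)$. If $\sup_X|F_H|_H$ is small enough, then $\log|\xi|_H$ is an $\epsilon$-weight which is smooth off the zero section. The same holds for the dual bundle.

\medskip
$(1)\Rightarrow(2)$. A nef bundle is strongly pseudo-effective by Section \ref{sec:weights}. The determinant of the nef bundle $\cE^*$ is nef \cite[Section 1]{DPS}, so $\deg_\omega\cE\le0$.

\medskip
$(2)\Rightarrow(4)$. We argue by induction on the rank.

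\emph{Step 1: a Hermitian flat quotient.} Among the nonzero torsion-free quotients of $\cE$ of non-positive degree, choose one, $\mathcal Q$, of least rank $q$. All nonzero torsion-free quotients of $\mathcal Q$ of smaller rank have positive degree. Hence $\mathcal Q$ is stable, and so is $U=\mathcal Q^{**}$.

Over the big open set where $\cE$ and $\mathcal Q$ are locally free, $U^*$ is a sub-bundle of $E^*$. Non-degenerate weights restrict to non-degenerate weights, so $U$ is strongly pseudo-effective. By Lemma \ref{sup}, its Einstein constant is at least $-2n\epsilon$ for every $\epsilon>0$. Then \eqref{lambda} gives $\deg_\omega U=0$. A non-degenerate weight is finite at all nonzero vectors of some fibre. By Theorem \ref{thmB}(3), the null cone of $U$ is therefore $\{0\}$. So $U$ is a Hermitian flat vector bundle on $X$.

\emph{Step 2: the map $\cE\to U$ is surjective on $X^\circ$.} Let $\sigma:U^*\to E^*$ be the dual map on $X^\circ$. It is injective on the general fibre. Suppose that it is not injective on the fibre over $x_1\in X^\circ$. For a non-degenerate $\epsilon$-weight $\varphi$ of $\cE$, the function
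\[
(w,\eta)\mapsto\max\{\varphi(\sigma w),\log|\eta|\}
\]
is a non-degenerate $\epsilon$-weight on $U^*\oplus\mathcal O$. Apply Lemma \ref{push} to the projection onto $\mathcal O$, and set $\eta=1$. Together with (P1), this shows that
\[
\psi(x)=-\frac12\log\int_{U_x^*}e^{-2(q+1)\max\{\varphi(\sigma w),0\}}
\]
extends to a quasi-psh function $\psi\not\equiv-\infty$ on $X$ with $\ddb\psi\ge-2(q+1)\epsilon\omega$. The $\omega$-psh functions with supremum zero are bounded in $L^1(X)$, so their Lelong numbers are uniformly bounded. Hence the Lelong number of $\psi$ at $x_1$ is at most $A_1\epsilon$, where $A_1$ depends only on $(X,\omega)$ and $q$.

On the other hand, fix a smooth metric on $E^*$ near $x_1$. There $\varphi(\xi)\le\log|\xi|+A$. So the integrand equals $1$ on the ellipsoid $\{w:|\sigma(x)w|\le e^{-A}\}$, whose volume is a constant times $|\wedge^q\sigma(x)|^{-2}$. Thus
\[
\psi(x)\le\log|\wedge^q\sigma(x)|+A' .
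\]
The holomorphic section $\wedge^q\sigma$ vanishes at $x_1$, so the Lelong number of $\psi$ there is at least $1$. This is a contradiction when $\epsilon<1/A_1$.

\emph{Step 3: the kernel.} Let $\mathcal S$ be the kernel of $\cE\to\mathcal Q$. If $\mathcal S=0$, as happens in rank one, then $\cE=U$ and we are done. Otherwise $\mathcal S$ is a reflexive sheaf of smaller rank with $\deg_\omega\mathcal S=\deg_\omega\cE\le0$. By Step 2,
\begin{equation}\label{ext}
0\to\mathcal S|_{X^\circ}\to E\to U|_{X^\circ}\to0
\end{equation}
is an exact sequence of vector bundles. Lemma \ref{push}, applied to its dual, shows that $\mathcal S$ is strongly pseudo-effective. By induction, $\mathcal S$ is locally free on $X$ and has a filtration as in (4).

Since $\cE$ is reflexive, $X\setminus X^\circ$ has codimension at least three. By Scheja's theorem \cite{Sch}, removing an analytic set of codimension at least three does not change the first cohomology of a vector bundle. So the class of \eqref{ext} comes from $H^1(X,U^*\otimes\mathcal S)$. It defines an extension $0\to\mathcal S\to E'\to U\to0$ of vector bundles on $X$ with $E'|_{X^\circ}\cong E$. By reflexivity, $\cE\cong E'$. Adding $E'$ to the filtration of $\mathcal S$ proves (4).
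\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} V. Balaji and J. Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 183--211.

\bibitem{Ber} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{Bou} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 45--76.

\bibitem{CCP} F. Campana, J. Cao and M. P\u{a}un, \emph{Subharmonicity of direct images and applications}, arXiv:1906.11317.

\bibitem{CDP} F. Campana, J.-P. Demailly and T. Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, arXiv:1210.2092.

\bibitem{CDM} J. Cao, Y. Deng and S. Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

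\bibitem{Ch} Y. Chen, \emph{A note on pseudo-effective vector bundles with vanishing first Chern number over non-K\"ahler manifolds}, C. R. Math. Acad. Sci. Paris 359 (2021).

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{The equivalence of viscosity and distributional subsolutions for convex subequations -- a strong Bellman principle}, Bull. Braz. Math. Soc. 44 (2013), 621--652.

\bibitem{HP} A. H\"oring and T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019), 395--419.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

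\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem{La} A. Langer, \emph{Stability of vector bundles and reduction mod $p$}, arXiv:2610.14276.

\bibitem{LNZ} C. Li, Y. Nie and X. Zhang, \emph{Numerically flat holomorphic bundles over non K\"ahler manifolds}, arXiv:1901.04680.

\bibitem{LY} J. Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in Mathematical Aspects of String Theory, World Scientific, 1987, 560--573.

\bibitem{Pan} C.-M. Pan, \emph{Gauduchon metrics and Hermite-Einstein metrics on non-K\"ahler varieties}, arXiv:2503.02759.

\bibitem{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961), 345--360.

\bibitem{Wu1} X. Wu, \emph{Strongly pseudo-effective and numerically flat reflexive sheaves}, arXiv:2004.14676.

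\bibitem{Wu2} X. Wu, \emph{On compact K\"ahler manifold with strongly pseudo-effective tangent bundle}, arXiv:2110.02931.

\end{thebibliography}

\end{document}
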